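# Two Transport Lifetimes from One Interaction: The Longitudinal and Hall Conductivities of a Nearly Nested Antiferromagnetic Fermi Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Boltzmann equation of a nearly antiferromagnetic Fermi liquid (NAFL) in the limit where the Fermi surface lies close to the magnetic zone boundary. In-scattering (the current vertex correction) and energy transfer are kept in full. The distribution separates into a mode that relaxes at every collision and a mode that only diffuses along the Fermi surface. We prove that this separation is asymptotically exact, and obtain $\sigma_{xx}$ and $\sigma_{xy}$, including their field dependence, as explicit one-dimensional integrals. In a temperature range that can be made arbitrarily wide, $\rho_{xx}\propto T$ while $\cot\theta_H\propto T^{3/2}\omega_0^{-1/2}$, where $\omega_0=\omega_{sf}\xi^2$. The latter is $T^2$ in the pseudoscaling regime of the spin fluctuations and $T^{3/2}$ in their mean field regime. We evaluate the coefficients for a tight-binding band and determine where the law $R_H\propto\xi^2$ applies.

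## I. Introduction

Near optimal doping the resistivity of the cuprates is linear in temperature, while the Hall angle follows $\cot\theta_H\simeq AT^2+C$, with $C$ set by impurities [1]. In the bismuth compounds the exponent falls from about 2 to 1.6–1.7 as holes are added [2]. Transport therefore seems to involve two lifetimes, $\tau_{tr}$ and $\tau_H$, with $\sigma_{xy}\propto\tau_{tr}\tau_H$. The difficulty is to derive both from one interaction.

Anderson attributed the two lifetimes to spin-charge separation [3]. Coleman, Schofield and Tsvelik postulated different rates for two symmetry sectors that the Lorentz force mixes [4]. Blake and Donos found a similar separation in holographic models [5]. Cold spot models assign different rates to different parts of the Fermi surface (FS) [6]. Recent numerical work on a disordered Yukawa model finds a superlinear $\cot\theta_H$ together with linear resistivity in a crossover regime [7].

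We turn to spin fluctuation scattering. Hlubina and Rice showed that cold regions of the FS restore $\rho_{xx}\propto T^2$ at low temperature [8]. Stojković and Pines (SP) [9] located the crossover to linear resistivity at a temperature $T_0$, which is small when the FS is near the magnetic zone boundary. Their analytical results, which they supplemented with numerical solutions, use the relaxation time approximation. They give $\rho_{xx}\propto T$ together with $\cot\theta_H\propto T^2/T_0$ only for $T_0<T<2\pi T_0$. Above this interval $\cot\theta_H\propto T$ and $R_H$ is constant.

The closest later work is that of Kontani, Kanki and Ueda [10]. They recognized that repeated backscattering between ${\bf k}$ and ${\bf k}+{\bf Q}$ makes the current vertex nearly singular. Replacing the vertex equation by a relation between two points of the FS, with a coefficient $1-c/\xi^2$, they argued that $R_H\propto\xi^2$. They present this step as qualitative and support it numerically. Related vertex effects occur in two-band models [11].

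Here we take the backscattering mechanism of Ref. 10 to a limit in which it can be solved. The small number $c/\xi^2$ becomes a diffusion operator on the FS, of the kind familiar from phonon scattering [12]. The result has the two-sector structure postulated in Ref. 4, with parity under ${\bf k}\to{\bf k}+{\bf Q}$ as the symmetry. To our knowledge it is the first controlled derivation in the NAFL model of $\rho_{xx}\propto T$ together with $\cot\theta_H\propto T^2$ over a parametrically wide range. That range lies at $T\gg T_0$, where the relaxation time approximation predicts a single lifetime.

Section II defines the model, and Sec. III states and proves the solution. Section IV works out the temperature regimes, Sec. V treats a tight-binding band and impurities, and Sec. VI gives our conclusions.

## II. Background on the NAFL Model

We set $\hbar=k_B=1$ and take unit lattice spacing. The interaction is $g^2\chi$, with [13]

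$$\chi({\bf q},\omega)=\frac{\alpha\omega_0}{\omega_{sf}+\omega_0|{\bf q}-{\bf Q}|^2-i\omega},\qquad \omega_0=\omega_{sf}\xi^2 .\tag{1}$$

Here ${\bf Q}=(\pi,\pi)$, $\alpha$ is constant, and distances are taken modulo the reciprocal lattice. NMR distinguishes two regimes [14]. In the mean field (MF) regime $\omega_0$ is constant. In the pseudoscaling (PS) regime $\omega_{sf}\xi$ is constant. In both, $\omega_{sf}$ is linear in $T$. When quoting power laws we neglect its intercept, so that $\omega_0\propto1/T$ in the PS regime. We define

$$\eta=\sqrt{T/\omega_0},\qquad h_0=\sqrt{\omega_{sf}/T}=\frac1{\xi\eta},\qquad \lambda=\frac{g^2\alpha T}{2\pi^2}.\tag{2}$$

The thermal wavevector $\eta$ will be our small parameter.

As in Ref. 9, the spin fluctuations are in equilibrium and momenta are placed on the FS. The transition rate is $2g^2\,{\rm Im}\chi\,(n+f)$, with $n$ and $f$ the Bose and Fermi functions. We retain the quasiparticle energy $zT$, and write $y=z_2-z_1$ and

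$$P(z)=\frac1{4\cosh^2(z/2)},\qquad m(z_1,z_2)=\frac{y}{8\cosh\frac{z_1}2\cosh\frac{z_2}2\sinh\frac y2},\qquad \langle w\rangle=\int Pw\,dz .$$

Two elementary properties are

$$m\ge2P(z_1)P(z_2),\qquad \int m(z,z+y)\,dz=W(y)\equiv\frac{(y/2)^2}{\sinh^2(y/2)}\le1.\tag{3}$$

The first follows from $2\cosh\frac{z_1}{2}\cosh\frac{z_2}{2}\ge\cosh\frac y2$. Also $\int W\,dy=2\pi^2/3$.

Represent the vector mean free path $\Lambda({\bf k},z)$ and the unit normal $N$ to the FS as complex numbers. Let $s$ be arc length, oriented with the Fermi sea on the left, and let $\rho=|{\bf k}_1-{\bf k}_2-{\bf Q}|$. For carriers of charge $-e$, the Boltzmann equation and the conductivity are

$$eBP\,\partial_s\Lambda_1+\frac{\lambda}{\eta^2}\oint\frac{ds_2}{|{\bf v}_1||{\bf v}_2|}\int dz_2\,\frac{m\,(\Lambda_1-\Lambda_2)}{(h_0^2+\rho^2/\eta^2)^2+y^2}=PN,\tag{4}$$

$$\sigma_{xx}+i\sigma_{xy}=\frac{e^2}{4\pi^2}\oint ds\,N^*\langle\Lambda\rangle .\tag{5}$$

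The relaxation time approximation drops $\Lambda_2$. By tetragonal symmetry, $\Lambda$ is multiplied by $i$ under a quarter turn of ${\bf k}$.

The FS consists of four arcs related by quarter turns. With $\hat n=(1,1)/\sqrt2$, $\hat t=(-1,1)/\sqrt2$ and $L=\pi/\sqrt2$, the first arc is

$${\bf k}(x)=[L+\delta(x)]\,\hat n+x\,\hat t .\tag{6}$$

The even function $\delta$ is its displacement from the magnetic zone boundary, and its zeros are the hot spots. The arc ends at $x=\pm L_\eta$, where $L_\eta=L-|\delta(L_\eta)|$. We put $v(x)=|\hat n\cdot{\bf v}|$, so that $ds/|{\bf v}|=dx/v$. Identifying $\hat n$ with $1$ and $\hat t$ with $i$ gives $N\,ds=(1-i\delta')\,dx$.

The *nearly nested limit* is any sequence of models with $\eta\to0$ such that:

1. $h_0$ has a finite positive limit, and $b=eB/\lambda$ has a finite limit.
2. $d=\delta/\eta$ is uniformly bounded and converges, uniformly on compact subsets of $(-L,L)$, to a continuous function. Also $\int\delta'^2dx\to0$.
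3. $v$ is uniformly bounded above and converges in the same sense to a continuous positive function. Also $\eta\int dx/v\to0$.

These conditions allow hot spots anywhere on the arcs, and allow $v$ to become small near $(\pi,0)$.

## III. Asymptotic Solution

### A. The two modes

We first describe the mechanism. A collision takes ${\bf k}(x)$ to the neighborhood of $-{\bf k}(-x)$, where the mean free path is $-\Lambda(-x)$. The part $u$ of $\Lambda$ that is even in $x$ is therefore reversed by each collision. The odd part $\varphi$ is preserved and merely shifted along the arc, so it diffuses. The Lorentz force exchanges the two parities. This suggests

$$\frac u\ell+eB\varphi'=1,\qquad -(D\varphi')'+eBu'=-i\delta',\qquad \varphi(\pm L)=0 .\tag{7}$$

To specify $\ell$ and $D$, define

$$G_h(y)=\int\frac{dr}{(h^2+r^2)^2+y^2},\qquad \mathcal Q_h(w,w)=\frac12\iint m\,G_h\,|w(z_1)+w(z_2)|^2dz_1dz_2,$$

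$$F(h)=\sup_w\frac{|\langle w\rangle|^2}{\mathcal Q_h(w,w)},\qquad H(h)=\frac12\int dy\,W(y)\int\frac{r^2\,dr}{(h^2+r^2)^2+y^2}.\tag{8}$$

These are parameter-free functions of one variable. We set

$$h(x)=\sqrt{\frac{\omega_{sf}+4\omega_0\delta(x)^2}{T}},\qquad \ell=\frac{\eta v^2}{\lambda}F(h),\qquad D=\frac{\lambda\eta}{v^2}H(h).\tag{9}$$

**Theorem.** *In the nearly nested limit, Eqs. (4) and (5) give*

$$\boxed{\;\sigma_{xx}+i\sigma_{xy}=\frac{e^2}{\pi^2}\int_{-L}^{L}\left[\ell-\frac{(S-\overline S)^2}{D+e^2B^2\ell}\right]dx+o\!\left(\frac{e^2\eta}{\lambda}\right)\;}\tag{10}$$

*where $S=eB\ell+i\delta$, and the bar denotes the average over $x$ with weight $1/(D+e^2B^2\ell)$. The integral is evaluated with the limiting profiles $d$ and $v$, and is of order $\eta/\lambda$.*

### B. The functions $F$ and $H$

Below, $c$ and $C$ denote positive constants. Let $\gamma_h(z_1)=\int mG_h\,dz_2$.

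**Lemma.** *One has*

$$\int\gamma_h|w|^2dz\le\mathcal Q_h(w,w)\le2\int\gamma_h|w|^2dz.\tag{11}$$

*As $h\to0$,*

$$F=\frac{h}{2\pi^2}[1+O(h)],\qquad H=H_0+O(h),\qquad H_0=\frac{\pi}{\sqrt2}\,\Gamma(\tfrac52)\,\zeta(\tfrac32)\approx7.71.\tag{12}$$

*As $h\to\infty$, $F/h^3$ and $hH$ have finite positive limits.*

*Proof.* Expanding the square gives $\mathcal Q_h=\int\gamma_h|w|^2+\iint mG_h\,w_1^*w_2$. The function $y/\sinh(y/2)$ has a positive Fourier transform. So does $G_h$, which is a superposition of Lorentzians. Hence $mG_h$ is a positive definite kernel, which gives the lower bound in Eq. (11) for bounded $w$. Truncating the real and imaginary parts of $w$ symmetrically does not increase $|w_1+w_2|$, so the bound extends to all $w$. The upper bound is immediate.

Next write $\gamma_h/P=\int G_hA\,dy$, where

$$A=\frac{y/2}{\sinh(y/2)}\,\frac{\cosh(z/2)}{\cosh[(z+y)/2]}=y\,[n(y)+f(z+y)].$$

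For $|y|\le1$ the first form gives $A\ge c$ and $|A-1|\le C|y|$. For all $y$ the second gives $A\le C(1+|z|)$. We also have $\int G_h\,dy=\pi^2/h$ and $G_h\le C|y|^{-3/2}$. Therefore, for $h\le1$,

$$|\gamma_h/P-\pi^2/h|\le C(1+|z|),\qquad \gamma_h/P\ge c/h .$$

The residual $\varrho=P-h\gamma_h/\pi^2$ thus obeys $\int\varrho^2/\gamma_h\,dz=O(h^3)$.

Now $\langle w\rangle=(h/2\pi^2)\mathcal Q_h(1,w)+\int\varrho w\,dz$, and $\mathcal Q_h(1,1)=2\int WG_h\,dy\le2\pi^2/h$. The Schwarz inequality and Eq. (11) give $\sqrt F\le\sqrt{h/2\pi^2}+O(h^{3/2})$. The choice $w=1$ gives $F\ge h/2\pi^2$.

For $H$, the integral $\int r^2dr/(r^4+y^2)=\pi/\sqrt{2|y|}$ yields $H(0)=H_0$. Using $W\le1$ and integrating first over $y$ gives $0\le H_0-H(h)\le\pi^2h/2$.

Finally, $h^3G_h$ increases to $\pi/2$ as $h\to\infty$. So $F/h^3$ decreases, and $w=1$ bounds it below by $3/2\pi^3$. Monotone convergence gives $hH\to\pi^3/6$. ∎

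### C. Proof of the theorem

Put $\Lambda=(\eta/\lambda)X$ and $X=U+\Phi/\eta$, with $U$ even and $\Phi$ odd in $x$. Define

$$j=\frac{m}{v_1v_2\,[(h_0^2+\rho^2/\eta^2)^2+y^2]},$$

$$\mathcal E(\Psi,X)=\frac1{2\eta}\int dx_1\oint dx_2\iint dz_1dz_2\;j\,(\Psi_1-\Psi_2)^*(X_1-X_2).$$

Point 1 runs over the first arc and point 2 over all four. For test functions $\Psi$ with the same rotational symmetry as $X$, Eq. (4) reads

$$\mathcal E(\Psi,X)-\eta b\int\langle\partial_x\Psi^*\,X\rangle\,dx=\int\langle\Psi^*\rangle(1-i\delta')\,dx.\tag{13}$$

The conductivity (5) equals $(e^2\eta/\pi^2\lambda)\Sigma$, where $\Sigma=\int\langle U+id'\Phi\rangle dx$. The Lorentz force produces no entropy on a closed orbit, so

$$\mathcal E(X,X)\le{\rm Re}\,\Sigma.\tag{14}$$

The proof applies to any weak solution obeying Eq. (14). One exists: add $-\epsilon P\partial_s^2$ to Eq. (4), apply the Lax–Milgram theorem, and let $\epsilon\to0$ using the bound of Step 1.

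**Step 1: bounds.** Every pair of points contributes nonnegatively to $\mathcal E(X,X)$. We keep two families of pairs. In each, the cross terms between $U$ and $\Phi$ cancel under $(x_1,x_2)\to(-x_1,-x_2)$.

The pairs ${\bf k}(x_1),-{\bf k}(-x_2)$ on opposite arcs contribute the integrand

$$j\left(|U_1+U_2|^2+\eta^{-2}|\Phi_1-\Phi_2|^2\right),\qquad \rho^2\le(x_1-x_2)^2+(\delta_1+\delta_2)^2,\tag{15}$$

with equality for $\rho$ when the right side is small. The pairs ${\bf k}(x_1),{\bf k}(-x_2)$ on the same arc are connected through $2L\hat t$, which is equivalent to ${\bf Q}$. They contribute

$$j\left(|U_1-U_2|^2+\eta^{-2}|\Phi_1+\Phi_2|^2\right),\qquad \rho^2\le(2L-x_1-x_2)^2+(\delta_1-\delta_2)^2.\tag{16}$$

Let $\nu(z)\propto P/(1+z^2)$ be normalized to one, and let $\|\cdot\|$ be the norm of $L^2(\nu\,dz\,dx)$. Whenever $\rho\le C\eta$, Eq. (3) and $1+y^2\le2(1+z_1^2)(1+z_2^2)$ imply $j\ge c\,\nu(z_1)\nu(z_2)$.

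Divide the arc symmetrically into equal cells, of length between $\eta$ and $2\eta$. Let $\Phi_{(n)}$ be the mean of $\Phi$ over cell $n$ with weight $\nu$. Apply the lower bound on $j$ to Eq. (15) for equal and adjacent cells, and to Eq. (16) for the last cell, $n=M$. For independent points in one cell, the means of $|U_1+U_2|^2$, $|\Phi_1-\Phi_2|^2$ and $|\Phi_1+\Phi_2|^2$ are respectively at least twice the mean of $|U|^2$, twice the variance of $\Phi$, and $4|\Phi_{(n)}|^2$. For adjacent cells the mean of $|\Phi_1-\Phi_2|^2$ is at least $|\Phi_{(n+1)}-\Phi_{(n)}|^2$. Hence

$$\|U\|^2+\frac1{\eta^2}\sum_n\|\Phi-\Phi_{(n)}\|^2_{{\rm cell}\ n}+\frac1\eta\sum_n|\Phi_{(n+1)}-\Phi_{(n)}|^2+\frac1\eta|\Phi_{(M)}|^2\le C\mathcal E(X,X).$$

Let $\phi_\eta(x)$ be the odd piecewise linear function that equals $\Phi_{(n)}$ at the cell centers and vanishes for $|x|\ge L_\eta$. Put $Z=(\Phi-\phi_\eta)/\eta$. The last inequality gives

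$$\|U\|^2+\|Z\|^2+\|\phi_\eta'\|^2\le C\mathcal E(X,X).\tag{17}$$

An integration by parts gives

$$\Sigma=\int\left[\langle U\rangle-id\,\phi_\eta'+i\delta'\langle Z\rangle\right]dx.\tag{18}$$

Since $P^2/\nu$ is integrable, $|\Sigma|\le C\sqrt{\mathcal E(X,X)}$. With Eq. (14), this shows that $\mathcal E(X,X)\le C$.

Along a subsequence, $U$, $Z$ and $\phi'_\eta$ therefore converge weakly to limits $U_0$, $Z_0$ and $\phi'$, with $\phi(\pm L)=0$. The last term of Eq. (18) tends to zero by condition 2, so

$$\Sigma\to\int\left[\langle U_0\rangle-id\,\phi'\right]dx.\tag{19}$$

**Step 2: the limiting equations.** In Eq. (13) take $\Psi=\zeta(x)w(z)+\psi(x)/\eta$. All three functions are real, $w$ is bounded, $\zeta$ is even and $\psi$ is odd. Both $\zeta$ and $\psi$ are smooth and supported at a distance greater than $2c_0$ from $\pm L$.

For small $\eta$, a point of this support has $\rho\ge c_0/2$ with every partner, except those on the opposite arc with $|x_1-x_2|<c_0$. For the latter put $x_2=x_1+\eta r$, and fix $R>1$. Then:

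- Pairs with $\rho\ge c_0/2$ have $j\le C\eta^4m/v_2$. They contribute at most $C\eta\int dx/v\to0$ to $\mathcal E(\Psi,\Psi)$.
- Pairs with $R<|r|<c_0/\eta$ have $j\le Cm/r^4$ and $|\Psi_1-\Psi_2|^2\le Cr^2$. They contribute at most $C/R$.

By the Schwarz inequality, these pairs contribute $o(1)+O(R^{-1/2})$ to $\mathcal E(\Psi,X)$. The remainder is

$$\frac12\int dx_1\int_{|r|\le R}dr\iint dz_1dz_2\;j\left[(\zeta_1w_1+\zeta_2w_2)(U_1+U_2)+\frac{\psi_2-\psi_1}\eta\,\frac{\Phi_2-\Phi_1}\eta\right].$$

On the region that contributes, the ratio of $j$ to $j_0=mv^{-2}/[(h^2+r^2)^2+y^2]$ tends uniformly to one. The test factors converge uniformly to $\zeta(w_1+w_2)$ and $r\psi'$. The other two factors are bounded in $L^2(j_0)$ by Eq. (15), and their weak limits are

$$U_0(x,z_1)+U_0(x,z_2)\qquad\text{and}\qquad r\phi'(x)+Z_0(x,z_2)-Z_0(x,z_1).$$

These limits hold with weight $\nu(z_1)\nu(z_2)$ by Step 1, because translation by $\eta r$ does not change a weak limit. They then hold in $L^2(j_0)$, because $j_0\ge c\,\nu(z_1)\nu(z_2)$.

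The terms in $Z_0$ drop out, since $j_0$ is even in $r$ and $r\psi'$ is odd. Weak lower semicontinuity shows that $\mathcal Q_h(U_0,U_0)$ is locally integrable in $x$. We may therefore let $R\to\infty$, and obtain

$$\mathcal E(\Psi,X)\to\int\frac{dx}{v^2}\left[\zeta\,\mathcal Q_h(w,U_0)+H\psi'\phi'\right].$$

By parity, the Lorentz term in Eq. (13) tends to $b\int[\langle w\rangle\zeta\phi'-\psi'\langle U_0\rangle]dx$. The right side tends to $\int[\langle w\rangle\zeta+i\psi'd]\,dx$. Since $\zeta$ and $\psi$ are arbitrary, for almost every $x$ we have

$$\mathcal Q_h(w,U_0)=v^2(1-b\phi')\langle w\rangle,\qquad \frac H{v^2}\phi'-b\langle U_0\rangle-id={\rm const}.\tag{20}$$

**Step 3: solution.** By Eq. (11), the domain of $\mathcal Q_h$ is $L^2(\gamma_h)$. These norms are equivalent for $h$ in a compact subset of $(0,\infty)$, and a countable set of bounded functions is dense in them. So the first of Eqs. (20) holds for all $w$ at once. The Riesz representation theorem and the definition of $F$ then give

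$$\langle U_0\rangle=v^2F\,(1-b\phi').$$

With $u=\eta\langle U_0\rangle/\lambda$ and $\varphi=\phi/\lambda$, we have proved Eqs. (7).

Eliminating $u$ gives $(D+e^2B^2\ell)\varphi'=S-{\rm const}$. The condition $\int\varphi'dx=0$ fixes the constant to be $\overline S$. The limit is thus the same for every subsequence. Finally, Eq. (19) becomes $\eta\Sigma/\lambda\simeq\int(\ell-S\varphi')\,dx$, which is Eq. (10). ∎

## IV. Analysis of the Temperature Regimes

Expanding Eq. (10) for weak fields gives

$$\sigma_{xx}=\frac{e^2}{\pi^2}\int\left[\ell+\frac{(\delta-\overline\delta)^2}{D}\right]dx,\qquad \sigma_{xy}=-\frac{2e^3B}{\pi^2}\int\frac{\ell\,(\delta-\overline\delta)}{D}\,dx.\tag{21}$$

The two rates are $1/\tau_{tr}=v/\ell$ and $1/\tau_H\sim vD$, and $\sigma_{xy}$ contains the product $\tau_{tr}\tau_H$.

In Ong's construction [15], $\sigma_{xy}$ measures the area swept out by $\Lambda$. Each arc traces a loop of size $\ell$ along $\hat n$ and $\delta/D$ along $\hat t$. The relaxation time approximation keeps $\Lambda$ parallel to the velocity, and so misses the second dimension of the loop. Equation (21) also shows that the Hall effect is hole-like when the longest mean free paths lie where $\delta<\overline\delta$, and electron-like in the opposite case.

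Let $\delta_0=\max|\delta|$. The scale $\omega_0\delta_0^2$ plays the role of $T_0$ in Ref. 9. Consider first the window

$$\omega_{sf}\ll\omega_0\delta_0^2\ll T,\qquad\text{or equivalently}\qquad \xi^{-1}\ll\delta_0\ll\eta .\tag{22}$$

By the lemma,

$$\ell\simeq\frac{2v^2|\delta|}{g^2\alpha T},\qquad D\simeq\frac{H_0\,g^2\alpha}{2\pi^2v^2}\,\frac{T^{3/2}}{\omega_0^{1/2}}.\tag{23}$$

The two temperature dependences have different origins. The collision rate is dominated by quasielastic jumps of length $\delta$, and is linear in $T$. The mean square jump is dominated by rare inelastic jumps of length $\eta$, which supply the extra power.

The diffusive term in $\sigma_{xx}$ is of relative order $\delta_0/\eta$. Averages now carry the weight $v^2$. Define

$$I_1=\int v^2|\delta|\,dx,\qquad I_2=-\int v^4|\delta|\,(\delta-\overline\delta)\,dx .$$

If $I_2\ne0$, then up to relative corrections $O(\delta_0/\eta+1/\xi\delta_0)$,

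$$\rho_{xx}=\frac{\pi^2g^2\alpha}{2e^2I_1}\,T,\qquad R_H=\frac{2\pi^4I_2}{eH_0I_1^2}\sqrt{\frac{\omega_0}T},\qquad \cot\theta_H=\frac{H_0\,g^2\alpha\,I_1}{4\pi^2eB\,I_2}\,\frac{T^{3/2}}{\omega_0^{1/2}}.\tag{24}$$

The Hall coefficient is proportional to the thermal length $1/\eta$. It is independent of $g$ and, at fixed $\omega_0$ and fixed shape of the arcs, of $\xi$ and $\delta_0$.

**Corollary.** *Choose any ratio $K>1$ and any accuracy. There are band and spin fluctuation parameters, a field $B$, and a temperature $T_1$ such that, to that relative accuracy and throughout $T_1\le T\le KT_1$, the solution of Eq. (4) obeys*

$$\rho_{xx}\propto T,\qquad \cot\theta_H\propto\begin{cases}T^2&\text{(PS regime)},\\ T^{3/2}&\text{(MF regime)}.\end{cases}\tag{25}$$

*Proof.* In both regimes $h_0$ is independent of $T$, and $\eta$ grows by at most a factor $K$ over the interval. Use the band of Sec. V, for which $I_2>0$. First choose $\kappa=\delta_0/\eta(T_1)$ small, then $h_0\ll\kappa/K$, and then $b(T_1)$ small and nonzero. Equation (10) then agrees with Eq. (24) to the desired accuracy throughout the interval.

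Now let $\eta(T_1)\to0$ with these numbers fixed. The reduced parameters range over a compact set, and the theorem holds along every convergent sequence of them. The convergence is therefore uniform in $T$. Inserting $\omega_0\propto1/T$ or $\omega_0={\rm const}$ in Eq. (24) gives Eq. (25). ∎

The window (22) spans a temperature ratio of order $(T/\omega_{sf})^{1/2}$ in the PS regime and $T/\omega_{sf}$ in the MF regime. It is thus controlled by the condition $\omega_{sf}\ll T$ that SP already assume. The PS and MF regimes are associated with underdoped and overdoped samples respectively [14], so the change of exponent from 2 to 3/2 runs in the observed direction [2].

Next suppose that $\xi\delta_0\ll1$, with $h_0$ fixed. This lies within the regime assumed in Ref. 10. Then $h\simeq h_0$ along the whole arc, and Eq. (21) gives

$$R_H=-\frac{2\pi^2h_0^2}{eF(h_0)H(h_0)}\;\frac{\int v^4(\delta-\overline\delta)\,dx}{\left(\int v^2dx\right)^2}\;\xi^2 .\tag{26}$$

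This derives the law $R_H\propto\xi^2$ and supplies its coefficient. In the same regime, however, $\rho_{xx}\propto T\xi$, which varies as $T^{1/2}$ (MF) or is constant (PS). Near nesting, the $\xi^2$ law and the linear resistivity therefore belong to different regimes.

Finally, for $T,\omega_{sf}\ll\omega_0\delta_0^2$ the large-$h$ limits of the lemma apply, and both rates vary as $T^2/\omega_0$. Table I collects the three cases.

**Table I.** Weak-field behavior that follows from Eq. (10), for arcs on which the leading Hall coefficient does not vanish.

| Regime | $\rho_{xx}$ | $R_H$ | $B\cot\theta_H$ |
|---|---|---|---|
| $T,\ \omega_{sf}\ll\omega_0\delta_0^2$ | $T^2/\omega_0\delta_0^3$ | $1/\delta_0$ | $T^2/\omega_0\delta_0^2$ |
| $\omega_{sf}\ll\omega_0\delta_0^2\ll T$ | $T/\delta_0$ | $(\omega_0/T)^{1/2}$ | $T^{3/2}/\delta_0\omega_0^{1/2}$ |
| $\omega_0\delta_0^2\ll\omega_{sf}\propto T$ | $T\xi$ | $\delta_0\xi^2$ | $T/\delta_0\xi$ |

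Equation (10) also gives the magnetoresistance. In the window (22) its leading term is

$$\frac{\Delta\rho}{\rho}=e^2B^2\,\frac{\int(\ell-\overline\ell)^2\,dx/D}{\int\ell\,dx}\ \propto\ B^2\tau_{tr}\tau_H .\tag{27}$$

This violates Kohler's rule. It varies as $T^{-3}$ in the PS regime, however, and so does not reproduce the $T^{-4}$ reported by Harris *et al.* [16].

## V. Results for Specific Bands

Consider the dispersion

$$\varepsilon_{\bf k}=-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y-\mu,\qquad t'<0 .$$

Put $\bar t=t'/t$ and $\bar\mu=(\mu-4t')/4t$, and let $\bar t/\eta$ and $\bar\mu/\eta^2$ have finite nonzero limits. The chemical potential is then close to the saddle point energy.

With $s_\delta=\sin(\delta/\sqrt2)$ and $c_x=\cos(x/\sqrt2)$, the arc is given exactly by

$$s_\delta c_x-\bar t\,(s_\delta^2+c_x^2)=\bar\mu,\qquad |s_\delta|\le c_x .$$

It follows that $c_x^2\ge c|\bar\mu|$ and $s_\delta=(\bar tc_x+\bar\mu/c_x)[1+O(\bar t)]$. Implicit differentiation gives $|\delta'|\le C(|\bar t|+|\bar\mu|/c_x^2)$. The velocity is $v=2\sqrt2\,t\,(c_x-2\bar ts_\delta)\cos(\delta/\sqrt2)$.

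Hence $\delta=O(\eta)$, $\int\delta'^2dx=O(\eta)$ and $\int dx/v=O(|\ln\eta|)$, so conditions 2 and 3 hold. The limiting profiles are

$$\delta=-\sqrt2\,|\bar t|\,c_x,\qquad v=2\sqrt2\,t\,c_x .$$

The hole doping is $n_h=-(2/\pi^2)\int\delta\,dx=8|\bar t|/\pi^2$. The integrals in Eq. (24) are elementary, and give

$$\rho_{xx}=\frac{3g^2\alpha}{16e^2t^2}\,\frac T{n_h},\tag{28}$$

$$R_H=\frac{9\sqrt2\,\pi^4}{16H_0}\left(\frac{5\pi}{16}-\frac{128}{45\pi}\right)\frac1e\sqrt{\frac{\omega_0}T}\approx\frac{0.77}{e}\sqrt{\frac{\omega_0}T}.\tag{29}$$

The Hall coefficient is hole-like and parametrically larger than $1/e$, although the FS is large and unreconstructed. Placing momenta on the FS requires $T$ to be small compared with $v\delta_0$ and $|\mu-4t'|$. Both conditions can be met by taking $\omega_0/t$ small, which leaves the reduced problem unchanged.

We next add isotropic elastic scattering at a rate $\Gamma_i$, with $\Gamma_i/\lambda\eta$ fixed. Since $\Lambda$ is odd under inversion, the only effect is a term $\Gamma_iP\Lambda/|{\bf v}|$ on the left of Eq. (4). It is nonnegative, so Step 1 is unchanged. In Step 2 it vanishes against $\zeta w$, and against $\psi/\eta$ it adds $\Gamma_i\varphi/v$ to the second of Eqs. (7). Thus

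$$-[(D+e^2B^2\ell)\varphi']'+\Gamma_i\varphi/v=-S',\qquad\varphi(\pm L)=0 .$$

The solution is unique by the maximum principle, and the conductivity is still $(e^2/\pi^2)\int(\ell-S\varphi')dx$.

Take $v$ constant and $\delta=-\delta_0\cos^2(x/\sqrt2)$. In the window (22), $D$ is constant to leading order. Then $\delta'\propto\sin\sqrt2x$ is an eigenfunction of the zero-field operator, with eigenvalue $2D+\Gamma_i/v$. So $\sigma_{xy}$ is multiplied by $2vD/(2vD+\Gamma_i)$, while $\sigma_{xx}$ is unchanged to leading order:

$$\cot\theta_H\propto2vD+\Gamma_i .\tag{30}$$

In the PS regime this is the form $AT^2+C$ of Ref. 1.

## VI. Conclusions

Near nesting, one antiferromagnetic interaction produces two lifetimes, because collisions nearly conserve $n_{\bf k}+n_{{\bf k}+{\bf Q}}$. Equation (10) gives the resulting conductivity tensor, asymptotically exactly, in place of the relaxation time formulas of SP. It extends the coexistence of $\rho_{xx}\propto T$ and $\cot\theta_H\propto T^2$ from an interval of fixed width to an arbitrarily wide one. It also gives a Hall exponent of 3/2 in the MF regime and identifies the domain of the law $R_H\propto\xi^2$.

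The result concerns Eq. (4), with a prescribed commensurate spectrum held in equilibrium. It requires the FS to lie within $O(\eta)$ of the magnetic zone boundary, which for the tight-binding band means a filling near the van Hove point. We have not bounded the rate of convergence as $\eta\to0$. Any additional scattering must be no faster than $1/\tau_H$, and the modified Kohler rule is not obtained. The parameters SP use for YBa$_2$Cu$_3$O$_7$ give $\eta\approx0.5$ and $h_0\approx1$ at 200 K, so that material is not deep in the asymptotic window, and we claim no quantitative fit to it.
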